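# On Learning of Berk-Nash Equilibria in Misspecified Markov Decision Processes: A Necessary and Sufficient Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the statistical models for which Berk-Nash equilibrium describes the long run of Bayesian learning. The agent is forward-looking, and her state space and payoffs may be unbounded. Call a model *concavelike* if the geometric mean of any two of its likelihoods is dominated by a third. We prove that the steady states of learning are Berk-Nash equilibria in every environment with full-support noise if and only if the model is concavelike. For such models no identification assumption is needed. Whether or not behavior converges, it follows a best-response dynamic whose rest points are exactly the equilibria. For every other model there is an environment in which, from every full-support prior, learning stays away from all equilibria. We also prove global convergence for identified one-parameter models and, under a stability condition, in any dimension.

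*Journal of Economic Literature* Classification Numbers: C61, C62, D83

## 1 Introduction

An agent with a misspecified model learns from data that her own choices generate. Esponda and Pouzo (2016, 2021) summarize the long run of this process by a Berk-Nash equilibrium: behavior is optimal for a fixed belief, and that belief is concentrated on the models that best fit the resulting data. Anderson, Duanmu, Ghosh and Khan (2022; henceforth ADGK) prove that equilibria exist in Markov decision processes with the infinite spaces that applications require.

The use of these equilibria rests on their connection with learning, and in dynamic problems that connection is known only in special cases. Esponda and Pouzo (2021; henceforth EP) treat finite spaces. They require that the problem be subjectively static, or that the data identify the consequences of *every* action, including actions never taken. ADGK treat compact spaces, but need both identification and convergence of frequencies in total variation. They leave a foundation under weak convergence, and global stability on unbounded spaces, as open problems.

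Identification is a serious restriction. If an agent settles on one price, she cannot separate the intercept of demand from its slope. It is therefore natural to ask exactly when the equilibrium approach is valid. We give three results.

1. Theorem 1 gives the law of motion of a Bayesian optimizer on a possibly unbounded state space. With full-support noise, it requires only that the best-fitting models agree about the actions actually taken. Every weak limit of her empirical frequencies is then an equilibrium. On almost every history, convergent or not, she asymptotically acts as though her current belief were permanent. The result is new even for finite spaces.
2. Theorem 2, the central result, shows that one condition on the agent's likelihood is necessary and sufficient for this conclusion to hold in all full-support environments. The condition holds for linear regressions, logit and probit models with convex parameter sets. A Gaussian regression with known variance satisfies it if and only if its set of regression functions is convex.
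3. Theorem 3 gives almost sure convergence from every full-support prior and initial state. It applies to the savings problem studied by ADGK.

Most work on the dynamics of misspecified learning has no state variable other than the belief. The closest paper is Esponda, Pouzo and Yamamoto (2021; henceforth EPY), who derive a differential inclusion and a one-dimensional convergence theorem for finitely many actions. Their inclusion involves the agent's learning policy and mixes over beliefs, so its rest points need not be Berk-Nash equilibria. Fudenberg, Lanzani and Strack (2021) and Jin (2026) refine the possible limit actions. Heidhues, Kőszegi and Strack (2021) and Frick, Iijima and Ishii (2023) give convergence criteria. Kaji, Kandori and Yamamoto (2026) show that optimal learning in a regression can stop at unidentified equilibria. For finite Markov problems, Zhu and Han (2026) study computation and a non-Bayesian learning scheme. To our knowledge, no earlier paper characterizes the models for which the learning foundation holds.

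Section 2 sets out the environment and the antecedent results. Section 3 states the theorems and gives four examples. Section 4 discusses the method, Section 5 sketches the proofs, and Section 6 concludes. The Appendix contains complete proofs.

## 2 The Basic Environment

### 2.1 Notational and Conceptual Preliminaries

We write $\Delta(\cdot)$ for the Borel probability measures with the weak topology. A *subjective Markov decision process* (SMDP) consists of:

- a locally compact, $\sigma$-compact metric state space $S$ and a compact metric action space $X$;
- a true transition kernel $Q:S\times X\to\Delta(S)$;
- a payoff $\pi(s,x,s')$ and a discount factor $\delta\in[0,1)$;
- subjective kernels $Q_\theta$, indexed by a compact metric space $\Theta$.

The initial state is arbitrary. The next two assumptions are maintained throughout.

**Assumption 1 (Continuity).** The maps $\pi$, $(s,x)\mapsto Q(s,x)$ and $(\theta,s,x)\mapsto Q_\theta(s,x)$ are continuous. For each $(s,x)$ there is a $\sigma$-finite measure $R(s,x)$ such that $Q(s,x)\ll R(s,x)$ and
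$$Q_\theta(ds'|s,x)=q_\theta(s'|s,x)\,R(ds'|s,x),$$
where $q$ is strictly positive and jointly continuous in its four arguments.

**Assumption 2 (Growth).** There are a continuous $w:S\to[1,\infty)$ with compact sublevel sets, constants $A,b,\kappa,\rho\ge0$ with $\delta\kappa<1$ and $\rho<1$, and $p>1$, such that for all $\theta,s,x,s'$:

(i) $|\pi(s,x,s')|+|\ln q_\theta(s'|s,x)|\le A\,(w(s)+w(s'))$;

(ii) $\int w\,dQ_\theta(s,x)$ is continuous in $(\theta,s,x)$ and at most $\kappa w(s)+b$;

(iii) $\int w^p\,dQ(s,x)\le\rho\,w(s)^p+b$.

When $S$ is compact, Assumption 2 holds with $w\equiv1$. We say that $Q$ has *full support* if every $Q(s,x)$ has support $S$.

A measure $m\in\Delta(S\times X)$ is *stationary* if its marginal on $S$ equals $\int Q(s,x)\,m(ds,dx)$. Let $\mathcal M$ be the set of stationary measures. For $m\in\mathcal M$, put
$$L(m,\theta)=\iint\ln q_\theta(s'|s,x)\,Q(ds'|s,x)\,m(ds,dx),\qquad \Theta(m)=\arg\max_{\theta\in\Theta}L(m,\theta).$$
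Whenever the weighted Kullback-Leibler divergence is finite, $\Theta(m)$ is its set of minimizers.

For $\nu\in\Delta(\Theta)$ let $\bar Q_\nu=\int Q_\theta\,\nu(d\theta)$. The problem with fixed belief $\nu$ is
$$V_\nu(s)=\max_{x\in X}\int[\pi(s,x,s')+\delta V_\nu(s')]\,\bar Q_\nu(ds'|s,x).\tag{1}$$
Let $D(s,x,\nu)\ge0$ be $V_\nu(s)$ minus the maximand at $x$. A pair $(s,x)$ is *$\nu$-optimal* if $D(s,x,\nu)=0$.

**Definition 1.** The set $\mathcal B(m)$ of *best responses* to $m\in\mathcal M$ consists of those $\lambda\in\mathcal M$ for which some single $\nu\in\Delta(\Theta(m))$ makes every pair in $\operatorname{supp}\lambda$ $\nu$-optimal. A *Berk-Nash equilibrium* is an $m\in\mathcal M$ with $m\in\mathcal B(m)$.

The learning agent has a prior $\mu_0$, always assumed to have full support. She updates by $\mu_{t+1}=B(s_t,x_t,s_{t+1},\mu_t)$, where $B(s,x,s',\mu)(d\theta)\propto q_\theta(s'|s,x)\mu(d\theta)$. She anticipates her own learning and solves
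$$W(s,\mu)=\max_{x\in X}\int[\pi(s,x,s')+\delta W(s',B(s,x,s',\mu))]\,\bar Q_\mu(ds'|s,x).\tag{2}$$
Lemma A.1 shows that (1) and (2) have unique continuous solutions of order $w$. Maximizers in (2) are called *Bayes-optimal*. A strategy, possibly randomized and history-dependent, is *optimal* if it always chooses Bayes-optimal actions. All probability statements refer to the true kernel $Q$.

Let $m_t$ be the empirical distribution of $(s_j,x_j)$ over $0\le j<t$. A *limit path* of a history is a map $u\mapsto m(u)$ such that, for some $t_n\to\infty$, we have $m_{\lceil ut_n\rceil}\to m(u)$ for every $u>0$.

**Definition 2.** A history *follows the Berk-Nash dynamic* if every sequence $t_n\to\infty$ has a subsequence that generates a limit path, and every limit path satisfies
$$u\,m(u)=\int_0^u\lambda_v\,dv,\qquad\lambda_v\in\mathcal B(m(v))\ \text{ for almost every }v.\tag{3}$$

In logarithmic time, (3) reads $\dot m\in\mathcal B(m)-m$. Its constant solutions are exactly the Berk-Nash equilibria.

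**Definition 3.** An equilibrium $m$ is *self-sustaining* if it is supported by a belief $\nu$ such that, for every $(s,x)\in\operatorname{supp}m$, the action $x$ is Bayes-optimal at $(s,\nu)$ and $B(s,x,s',\nu)=\nu$ for $Q(s,x)$-almost every $s'$.

Thus a Bayesian who starts in a self-sustaining equilibrium can optimally remain there.

### 2.2 Antecedent Results: Esponda-Pouzo (2021) and ADGK

An SMDP is *weakly identified at $m$* if all $\theta\in\Theta(m)$ give the same $Q_\theta(s,x)$ for each $(s,x)\in\operatorname{supp}m$. It is *identified at $m$* if they do so for every $(s,x)$.

EP's Theorem 2 concerns finite $S$ and $X$. Suppose that $m_t\to m$ with positive probability under an optimal policy, and that the SMDP is weakly identified at $m$. The theorem says that $m$ is an equilibrium if, in addition, the SMDP is identified at $m$ or is subjectively static, so that the agent perceives no link between periods other than learning. The obstacle that EP describe is that the value of experimentation can be negative in a dynamic problem. EP allow likelihoods to vanish, which Assumption 1 does not.

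The learning theorem in ADGK's online appendix assumes a compact $S$, positive continuous densities, identification, and uniform convergence of $m_t$ in total variation. As they note, the last requirement confines the limit to a countable set.

## 3 The Main Results and Applications

### 3.1 The Main Results

We say that *condition (ID) holds at $m\in\mathcal M$* if either the SMDP is identified at $m$, or it is weakly identified at $m$ and $Q$ has full support.

**Theorem 1.** *Fix a prior and an optimal strategy.*

*(a) Almost surely, if $m_t$ converges weakly to some $m$, then $m\in\mathcal M$, and $m$ is a Berk-Nash equilibrium provided (ID) holds at $m$.*

*(b) If (ID) holds throughout $\mathcal M$, then almost every history follows the Berk-Nash dynamic and satisfies*
$$\frac1t\sum_{j<t}D(s_j,x_j,\mu_j)\longrightarrow0.$$

*(c) If (ID) holds throughout $\mathcal M$, a self-sustaining equilibrium exists.*

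The limit in (a) may be random. The last statement in (b) says that the agent is asymptotically an anticipated-utility maximizer in the sense of Kreps (1998), even if her beliefs never settle.

We next ask which models have these properties regardless of the problem in which they are used. A *statistical model* is a family of positive densities $f_\theta(y|c)$ for an outcome $y\in Y$ in a context $c$. Here $Y$ is a locally compact, $\sigma$-compact metric space, with a Radon measure $dy$ of full support. The densities are continuous in $(\theta,y)$, and $\Theta$ is compact.

We impose one tail condition. There is a continuous $v:Y\to[1,\infty)$ with compact sublevel sets such that, for each $c$, the function $\sup_\theta|\ln f_\theta(\cdot|c)|/v$ is bounded and $\int v^2\sup_\theta f_\theta(\cdot|c)\,dy<\infty$. This is automatic for compact $Y$. It holds for Gaussian regressions with $v(y)=1+y^2$.

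An *environment* for the model is an SMDP with parameter space $\Theta$ and a full-support $Q$, in which
$$q_\theta(s'|s,x)=f_\theta\big(y(s')\,\big|\,c(s,x)\big)\,h(s,x,s')$$
for some maps $y(\cdot)$, $c(\cdot)$ and $h$ that do not depend on $\theta$. In words, the agent uses the model to predict the outcome, and regards everything else about the transition as known.

**Definition 4.** A statistical model is *concavelike* if for all $\theta_1,\theta_2\in\Theta$ there is $\theta_3\in\Theta$ such that
$$f_{\theta_3}(y|c)\ge\sqrt{f_{\theta_1}(y|c)\,f_{\theta_2}(y|c)}\qquad\text{for all }y\text{ and }c.$$

This is the midpoint form of Fan's (1953) concavelike condition, applied to the log-likelihood. It holds if $\Theta$ is convex and $\ln f_\theta$ is concave in $\theta$. It also holds for every convex family of densities.

For a Gaussian regression with known variance, the logarithm of the ratio of the two sides is affine in $y$. The inequality therefore holds exactly when the regression function of $\theta_3$ is the average of the other two. Such a model is concavelike if and only if its set of regression functions is convex.

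**Theorem 2.** *For a statistical model, the following are equivalent.*

*(i) The model is concavelike.*

*(ii) Every environment is weakly identified at every stationary measure.*

*(iii) In every environment, for every prior and optimal strategy, almost every history follows the Berk-Nash dynamic.*

*(iv) In every environment, for every prior and optimal strategy, almost surely the limit of $m_t$, if it exists, is a Berk-Nash equilibrium.*

*(v) Every environment has a self-sustaining equilibrium.*

*If the model is not concavelike, there is an environment in which the optimal action is always unique and, for every prior, almost surely no accumulation point of $(m_t)$ is a Berk-Nash equilibrium.*

**Remark.** We do not claim that $m_t$ converges in the last environment. The convergent counterexample to (iv) is a second environment. It uses a strategy that breaks ties between actions which the agent regards as equivalent. Example 4 shows that convergence to a non-equilibrium also occurs robustly with strict incentives.

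For the third theorem, suppose that $\Theta(m)$ is a singleton $\{\theta(m)\}$ for every $m\in\mathcal M$. Let $M(\theta)$ be the set of stationary measures supported on $\delta_\theta$-optimal pairs, where $\delta_\theta$ is the point mass at $\theta$. The set of *equilibrium parameters* is
$$E=\{\theta:\ \theta(m)=\theta\text{ for some }m\in M(\theta)\}.$$

**Theorem 3.** *Suppose that each $\Theta(m)$ is a singleton. Fix a prior and an optimal strategy.*

*(a) Let $\Theta\subset\mathbb R$. Almost surely, every accumulation point of $(\mu_t)$ is a point mass on $E$. If $E$ contains no nondegenerate interval, then $\mu_t$ converges almost surely.*

*(b) Let $\Theta$ be arbitrary. Suppose some $\theta^*$ satisfies $L(\lambda,\theta^*)\ge L(\lambda,\theta)$ for all $\theta\in\Theta$ and $\lambda\in M(\theta)$. Then $\mu_t\to\delta_{\theta^*}$ almost surely.*

*Almost surely, whenever $\mu_t$ converges, the Prokhorov distance from $m_t$ to the set of Berk-Nash equilibria tends to zero.*

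Neither part requires smoothness, monotonicity, or uniqueness of optimal policies or stationary distributions. The condition in (b) compares $\theta^*$ with each rival only on the data that the rival itself would generate. It is a global version of neutral evolutionary stability (Maynard Smith, 1982).

### 3.2 Applications to Economic Settings

**Example 1 (Optimal savings).** We take ADGK's version of EP's growth problem. The state is $(\eta,z)\in\mathbb R\times[0,1]$, where $\eta$ is log wealth and $z$ is an i.i.d. uniform taste shock. The agent saves a fraction $x\in[\underline x,\bar x]\subset(0,1)$ and receives $z(\eta+\ln(1-x))$. Write $k=\eta+\ln x$, and let $\xi$ be standard normal. The true and perceived laws are
$$\eta'=\alpha^*+\beta^*k+\gamma^*z+\xi,\qquad\qquad\eta'=\alpha+\beta k+\xi.$$
Here $\beta^*\in[0,1)$, $\delta>0$, and the unknown parameter is $\beta\in[0,\bar\beta]$ with $\bar\beta<1$.

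Assumption 2 holds with $w=1+\eta^2$, $\kappa=1$ and $p=2$. Each $L(m,\cdot)$ is a strictly concave quadratic, so Theorem 3(a) applies.

Put $c_\beta=\delta\beta/(2-2\delta\beta)$. Under $\delta_\beta$, the value function is affine in $\eta$ with slope $z+c_\beta$. The optimal saving rate is $c_\beta/(z+c_\beta)$, truncated to $[\underline x,\bar x]$. Hence $M(\beta)$ is a single measure $m_\beta$, which does not depend on $\alpha$. An interior equilibrium parameter solves
$$\mathbb E_{m_\beta}\big[k\,(\alpha^*-\alpha+(\beta^*-\beta)k+\gamma^*z)\big]=0.$$

Suppose $\bar x/(1-\bar x)>c_{\bar\beta}$. Then $\mathbb E_{m_\beta}k$ is strictly increasing in $\beta$, so it vanishes at most once. The solution sets for two different values of $\alpha$ therefore share at most one point, and only countably many of them can contain an interval. For all other $\alpha$, beliefs and frequencies converge almost surely to an equilibrium. This holds although the agent values experimentation and both wealth and utility are unbounded.

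**Example 2 (An autoregression without identification).** Let the truth be $s'=a_0s+g(x)+\xi$, with $|a_0|<1$, $g$ continuous and $x\in[-1,1]$. The payoff is $s'-x^2/2$. The agent fits $s'=\theta_0+\theta_1s+\theta_2x+\xi$ on a compact box with $|\theta_1|\le1$.

Under any fixed belief, the value function is affine and the optimal action is constant in $s$. In equilibrium, then, the data cannot separate $\theta_0$ from $\theta_2$. Identification fails whenever a best fit lies in the interior of the box, and the problem is not subjectively static. But the model is concavelike, so all the conclusions of Theorem 1 hold.

**Example 3 (Full support cannot be dropped).** This example builds on EP's observation that experimentation can have negative value. Let $\Theta=\{0.1,0.9\}$, with a uniform prior and true value $0.9$, and let $\delta>0$. States $0$ and $1$ are absorbing and pay nothing. In the initial state $h$, the agent has four actions.

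- She can *stay* at $h$, with payoff $0$.
- She can *bet on $i\in\{0,1\}$*. The state moves to $1$ with probability $\theta$ and to $0$ otherwise. She receives $1$ if it is $i$, and $-2$ if not.
- She can *venture* at cost $1$. The state moves to $g$ with probability $\theta$ and to $0$ otherwise. From $g$ it moves to $0$ with probability $1-\theta$, paying $9/\delta$, and otherwise to $1$, paying nothing.

To the Bayesian, a bet is worth $-0.5$ and the venture is worth $-1+9(0.09)<0$. She stays forever, and the SMDP is weakly identified at this limit.

Now take a fixed belief with mean $\bar\theta$. If $\bar\theta\notin[1/3,2/3]$, a bet has positive value. Otherwise the venture is worth $-1+9\bar\theta(1-\bar\theta)\ge1$ in (1). Hence the limit is not a Berk-Nash equilibrium, even though the model is correctly specified.

**Example 4 (Weak identification cannot be dropped).** This is a variant of the oscillations in Nyarko (1991) and Fudenberg, Romanyuk and Strack (2017). A myopic agent has a uniform prior on two i.i.d. coins, with biases $1/4$ and $3/4$. She can bet on either side, winning $1$ if correct, or abstain and receive $0.55$. In truth, a bet wins with probability $1/3$, and the coin is fair when she abstains.

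She bets on the side that has appeared more often and abstains at ties. The excess of heads over tails is a positive recurrent birth-death chain. Hence $m_t$ converges almost surely, to a limit that uses both bets. No belief makes both bets optimal, so the limit is not an equilibrium. Small changes in $Q$ or $\pi$ do not affect this conclusion.

## 4 Methodological Contribution

The usual route to a law of motion is to express beliefs as a function of frequencies and then apply stochastic approximation, as EPY do with the results of Benaïm, Hofbauer and Sorin (2005). Without identification, beliefs are not a function of frequencies. Moreover, the value function $W$ need not approach $V$ merely because the posterior concentrates on $\Theta(m)$.

We instead take limits of the joint occupation measure of time, states, actions and beliefs. Averaging of this kind is familiar from Borkar (2006), and the concentration of the posterior goes back to Berk (1966). The argument is standard analysis and uses no nonstandard methods.

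The new step for sufficiency is that a recurrent belief minimizes $W(s,\cdot)$ over all best-fitting beliefs, in every state. Related inequalities for limiting parameter estimates appear in adaptive control (Borkar and Varaiya, 1979; Kumar and Becker, 1982). Here the inequality is applied to the Bayesian value function, and it removes the obstacle described by EP.

The link between convexity and unique best fits is classical; see van Erven et al. (2015) for its role in statistical learning. The new step for necessity is to turn any failure of Definition 4 into a decision problem in which no equilibrium can be learned.

## 5 Sketch of Proofs

### 5.1 Sketch of the Proof for Theorem 1

At almost every rescaled time $u$, play is described by an invariant law of states, actions and beliefs. Its beliefs lie on $\Theta(m(u))$, and its state-action pairs lie in the support of $m(u)$. By weak identification, these pairs teach the agent nothing. By full support, she has such an action in every state.

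An agent with any other best-fitting belief could copy this behavior and obtain the same value. News from an experiment therefore cannot lower the continuation value. It follows that an action which is optimal when she anticipates learning is also optimal when she does not.

### 5.2 Sketch of the Proofs for Theorems 2 and 3

If the model is not concavelike, there are $\theta_1$ and $\theta_2$ such that every $\theta$ underpredicts some outcome relative to their geometric mean. We build an economy that lingers wherever the agent's forecast is too low in this sense. Each $\theta$ then fits the data generated by its own forecasts worse than $\theta_1$ and $\theta_2$ do on average. This is incompatible with her forecasts ever being constant over long periods.

Theorem 3 uses the fact that solutions of (3) start from zero mass. In (b), the cumulative likelihood advantage of the best fit over $\theta^*$ starts at zero, is nonnegative, and cannot increase. Similar functions are used for best-response dynamics by Hofbauer and Sandholm (2009). In (a), as in EPY, beliefs cannot cross a non-equilibrium parameter in both directions.

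## 6 Open Questions and Concluding Remarks

Under full-support noise, Berk-Nash equilibrium is a valid description of Bayesian steady states for exactly the concavelike models. Validity does not imply convergence. Frequencies can cycle, as EPY show, and (3) is the tool for deciding whether they do in a given problem.

Three questions remain. The first is to treat noncompact parameter spaces, which would include Gaussian priors. The second is to replace Assumption 2(iii) by a condition under which learning itself stabilizes the state. The third is to extend the characterization to economies with many learning agents.

## Appendix

### A.1 Preliminaries

We use the following fact repeatedly.

**(F)** Let finite measures $P_n$ converge weakly to $P$, and let continuous functions $g_n$ converge to $g$ uniformly on compact sets. If $|g_n|\le h$ for a continuous $h$ that is uniformly integrable under $(P_n)$, then $\int g_n\,dP_n\to\int g\,dP$. Uniform integrability holds if $\int h\,dP_n\to\int h\,dP<\infty$, or if $\int h^r\,dP_n$ is bounded for some $r>1$.

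Choose $\tilde\kappa>\max\{\kappa,1\}$ with $\delta\tilde\kappa<1$, and put $\tilde w=w+b/(\tilde\kappa-1)$. Then $\int\tilde w\,dQ_\theta(s,x)\le\tilde\kappa\,\tilde w(s)$. Write $\|g\|=\sup|g|/\tilde w$.

**Lemma A.1.** *Equations (1) and (2) have unique continuous solutions of finite norm on $S\times\Delta(\Theta)$, and their maximands are continuous. For fixed $\nu$, the function $V_\nu$ is the unique continuous solution of (1) of finite norm on $S$.*

*Proof.* The map $B$ is continuous because $q$ is continuous and positive and $\Theta$ is compact. The measure $\bar Q_\mu(s,x)$ and its integral of $w$ are continuous in $(s,x,\mu)$. By (F), the maximands are continuous for any continuous continuation value of finite norm. The Bellman operators therefore preserve this Banach space. They are contractions with modulus $\delta\tilde\kappa$. ∎

In particular, $D$ is continuous and bounded by a multiple of $w$, and measurable optimal strategies exist.

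**Lemma A.2.** *The set $\mathcal M$ is convex and compact, and $L$ is continuous on $\mathcal M\times\Theta$.*

*Proof.* For $m\in\mathcal M$, stationarity and Jensen's inequality give
$$\int\big[\min(w^p,n)-\min(\rho w^p+b,n)\big]\,dm\le0.$$
The integrand is at least $-b$. Letting $n\to\infty$, Fatou's lemma gives $\int w^p\,dm\le b/(1-\rho)$. Hence $\mathcal M$ is tight. It is convex, and it is closed because $Q$ is continuous. Continuity of $L$ follows from (F), applied to $m\otimes Q$. ∎

Define
$$G(m,\mu)=\max_\theta L(m,\theta)-\int L(m,\theta)\,\mu(d\theta).$$
This function is continuous and nonnegative. It vanishes exactly when $\mu\in\Delta(\Theta(m))$.

Let $Z=S\times X\times\Delta(\Theta)$, with typical element $z=(s,x,\mu)$, and write $z_j=(s_j,x_j,\mu_j)$. Let $\mathcal L$ be the set of $\Lambda\in\Delta(Z)$ with two properties:

- *Optimality:* $\Lambda$ is concentrated on the closed set where $x$ is Bayes-optimal at $(s,\mu)$.
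- *Invariance:* if $z\sim\Lambda$ and $s'\sim Q(s,x)$, then $(s',B(s,x,s',\mu))$ has the same law as $(s,\mu)$.

The marginal of such a $\Lambda$ on $S\times X$ is stationary, and both properties are closed and convex. So $\mathcal L$ is convex and compact.

**Lemma A.3.** *Almost surely, every sequence $t_n\to\infty$ has a subsequence and a measurable family $(\Lambda_u)_{u>0}$ in $\mathcal L$ with the following properties. Let $\lambda_u$ be the marginal of $\Lambda_u$ on $S\times X$, and let $m(u)=u^{-1}\int_0^u\lambda_v\,dv$.*

*(a) If $j_n/t_n\to u>0$ and $g$ is continuous and bounded by a multiple of $w(s)$, then*
$$\frac1{j_n}\sum_{j<j_n}g(z_j)\to\frac1u\int_0^u\!\!\int g\,d\Lambda_v\,dv.$$
*In particular, $m_{j_n}\to m(u)$.*

*(b) For such $j_n$, we have $G(m(u),\mu_{j_n})\to0$.*

*(c) For almost every $u$, we have $\mu\in\Delta(\Theta(m(u)))$ for $\Lambda_u$-almost every $z$, and $\operatorname{supp}\lambda_u\subset\operatorname{supp}m(u)$.*

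*Proof. Step 1: the null set.* Condition on $s_0$. Assumption 2(iii) gives $\sup_t\mathbb E\,w(s_t)^p<\infty$. Fix $r>1$ with $1<p/r\le2$. The martingale differences $w(s_{j+1})^r-\int w^r\,dQ(s_j,x_j)$ are bounded in $L^{p/r}$. Their averages therefore tend to zero almost surely (Chow, 1967). By Jensen's inequality, $\int w^r\,dQ(s,x)\le\rho^{r/p}w(s)^r+b^{r/p}$. Summing over $j$ gives
$$\limsup_t\frac1t\sum_{j\le t}w(s_j)^r<\infty.\tag{4}$$
The martingale strong law also gives
$$\frac1t\sum_{j<t}\Big[g(z_j,s_{j+1})-\int g(z_j,s')\,Q(ds'|s_j,x_j)\Big]\to0\tag{5}$$
for all $g$ in a countable dense subset of $C_0(Z\times S)$. Fix a history on which (4) and (5) hold and all actions are Bayes-optimal.

*Step 2: the limit.* Let $\Gamma_n$ put mass $1/t_n$ on each point $(j/t_n,z_j,s_{j+1})$, $j\ge0$. By (4), these measures are tight on bounded time intervals. Pass to a subsequence that converges weakly on every such interval. The time marginal of the limit is Lebesgue measure, so the limit disintegrates as $du\,\Gamma_u$. Let $\Lambda_u$ be the marginal of $\Gamma_u$ on $Z$.

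Applying (5) on every interval $[0,u]$ gives $\Gamma_u=\Lambda_u\otimes Q$ for almost every $u$. Next, for $g\in C_0(S\times\Delta(\Theta))$, the sums of
$$g\big(s_{j+1},B(s_j,x_j,s_{j+1},\mu_j)\big)-g(s_j,\mu_j)$$
telescope and are bounded. Using countably many $g$, we obtain invariance of $\Lambda_u$ for almost every $u$. Optimality passes to the limit because it defines a closed set. After a change on a null set, every $\Lambda_u$ lies in $\mathcal L$. Part (a) follows from (4) and (F).

*Step 3: beliefs.* Put $\ell_n(\theta)=j_n^{-1}\sum_{j<j_n}\ln q_\theta(s_{j+1}|s_j,x_j)$. By (4) and (F), $\ell_n(\theta_n)\to L(m(u),\theta)$ whenever $\theta_n\to\theta$. So $\ell_n\to L(m(u),\cdot)$ uniformly.

The posterior is proportional to $e^{j_n\ell_n}\mu_0$. Let $L^*=\max_\theta L(m(u),\theta)$ and $\varepsilon>0$. For large $n$,
$$\mu_{j_n}\{L(m(u),\cdot)\le L^*-3\varepsilon\}\le\frac{e^{-\varepsilon j_n}}{\mu_0\{L(m(u),\cdot)>L^*-\varepsilon\}}.$$
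The denominator is positive, which proves (b).

Since $m(\cdot)$ is continuous, (b) implies that $G(m(j/t_n),\mu_j)\to0$ uniformly for $j/t_n$ in compact subsets of $(0,\infty)$. Integrating against $\Gamma_n$ proves the first assertion of (c).

*Step 4: supports.* For an open $U\subset S\times X$, the function $u\mapsto\int_0^u\lambda_v(U)\,dv$ is nondecreasing. It vanishes on an initial interval, possibly empty, and $\lambda_u(U)=0$ almost everywhere on that interval. Hence, for almost every $u$, $m(u)(U)=0$ implies $\lambda_u(U)=0$. Let $U$ range over a countable base. ∎

Every limit path has the representation in Lemma A.3, as one sees by passing to a further subsequence. The path determines $\lambda_u$ almost everywhere. Also, every accumulation point of $(m_t)$ equals $m(1)$ for some limit path.

**Lemma A.4.** *On such a path, the function*
$$F(u)=\max_\theta\int_0^uL(\lambda_v,\theta)\,dv=u\max_\theta L(m(u),\theta)$$
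*is Lipschitz, with $F(0)=0$. For almost every $u$, we have $F'(u)=L(\lambda_u,\theta)$ for all $\theta\in\Theta(m(u))$.*

*Proof.* The Lipschitz property holds because $L$ is bounded. Almost every $u$ is both a differentiability point of $F$ and a Lebesgue point of the bounded map $v\mapsto L(\lambda_v,\cdot)$ into the separable space $C(\Theta)$. For $\theta\in\Theta(m(u))$, the nonnegative function $u'\mapsto F(u')-\int_0^{u'}L(\lambda_v,\theta)\,dv$ vanishes at $u$. Its derivative there is therefore zero. ∎

### A.2 Proof of Theorem 1

**Lemma A.5.** *Let (ID) hold at $m\in\mathcal M$. Let $\Lambda\in\mathcal L$ have marginal $\lambda$ on $S\times X$, and let $N$ be the support of its marginal on beliefs. Suppose $\operatorname{supp}\lambda\subset\operatorname{supp}m$ and $N\subset\Delta(\Theta(m))$. Then, for every $\nu\in N$ and $(s,x)\in\operatorname{supp}\lambda$:*

- *$(s,x)$ is $\nu$-optimal;*
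- *$x$ is Bayes-optimal at $(s,\nu)$;*
- *$B(s,x,s',\nu)=\nu$ for $Q(s,x)$-almost every $s'$.*

*In particular, $\lambda\in\mathcal B(m)$.*

*Proof.* For $(s,x)\in\operatorname{supp}m$, let $P(s,x)$ be the common value of $Q_\theta(s,x)$ over $\theta\in\Theta(m)$. By continuity, the corresponding densities agree on the support of $R(s,x)$. Thus, for all $\nu\in\Delta(\Theta(m))$,
$$\bar Q_\nu(s,x)=P(s,x),\qquad B(s,x,s',\nu)=\nu\ \text{ for }s'\in\operatorname{supp}R(s,x).\tag{6}$$
This proves the third assertion. Since $\Delta(\Theta)$ is compact, each $(s,x)\in\operatorname{supp}\lambda$ extends to a point $(s,x,\mu)\in\operatorname{supp}\Lambda$ with $\mu\in N$.

If the SMDP is identified at $m$, then (6) holds at every $(s,x)$. For all $\nu\in\Delta(\Theta(m))$, both (1) and (2) then reduce to the Bellman equation for $P$, and the lemma follows. So suppose instead that $Q$ has full support.

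*Step 1: every recurrent belief meets every state.* For open sets $U\subset S$ and $O\subset\Delta(\Theta)$, invariance and (6) give
$$\Lambda(U\times X\times O)=\int\mathbf 1_O(\mu)\,Q(U|s,x)\,d\Lambda.$$
This is positive whenever $U$ is nonempty and $O$ meets $N$. So the $(s,\mu)$-marginal of $\Lambda$ has support $S\times N$. As $X$ is compact, for every $s\in S$ and $\mu\in N$ there is an $x$ with $(s,x,\mu)\in\operatorname{supp}\Lambda$.

*Step 2: recurrent beliefs have the lowest value.* Let $\mu\in N$, $\nu\in\Delta(\Theta(m))$ and $s\in S$, and take $x$ from Step 1. By (6),
$$W(s,\mu)=\int[\pi+\delta W(s',\mu)]\,P(ds'|s,x),\qquad W(s,\nu)\ge\int[\pi+\delta W(s',\nu)]\,P(ds'|s,x).$$
The difference $d=W(\cdot,\mu)-W(\cdot,\nu)$ thus satisfies $d(s)\le\delta\tilde\kappa\,\|d^+\|\,\tilde w(s)$ for all $s$. Hence $d^+=0$. It follows that $W(\cdot,\mu)$ is the same function $W_*$ for all $\mu\in N$, and that
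$$W(\cdot,\nu)\ge W_*\qquad\text{for all }\nu\in\Delta(\Theta(m)).\tag{7}$$

*Step 3: removing the motive to experiment.* Fix $\nu\in N$. Every posterior of $\nu$ lies in $\Delta(\Theta(m))$. So (2) and (7) give, for all $(s,x)$,
$$W_*(s)\ge\int[\pi+\delta W(s',B(s,x,s',\nu))]\,\bar Q_\nu(ds'|s,x)\ge\int[\pi+\delta W_*(s')]\,\bar Q_\nu(ds'|s,x).\tag{8}$$
If $(s,x)\in\operatorname{supp}\lambda$, then $x$ is Bayes-optimal at $(s,\mu)$ for some $\mu\in N$. By (6), $W_*(s)=\int[\pi+\delta W_*]\,dP(s,x)$, and both inequalities in (8) are equalities. By Step 1, every state has such an action. Thus $W_*$ solves (1), so $W_*=V_\nu$. The equalities in (8) are the first two assertions. ∎

*Proof of Theorem 1.* By Lemmas A.3(c) and A.5, for almost every $u$ such that (ID) holds at $m(u)$, we have
$$\lambda_u\in\mathcal B(m(u))\qquad\text{and}\qquad\int D\,d\Lambda_u=0.$$

(a) If $m_t\to m$, then $m(u)=m$ for all $u$. Hence $\lambda_u=m$ almost everywhere. So $m\in\mathcal M$, and under (ID) we have $m\in\mathcal B(m)$.

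(b) The first relation is (3). By the second and Lemma A.3(a), every subsequence of the averages of $D$ has a further subsequence that tends to zero.

(c) For $\Lambda\in\mathcal L$ with marginal $m_\Lambda$ on $S\times X$, put
$$\Phi(\Lambda)=\Big\{\Lambda'\in\mathcal L:\int G(m_\Lambda,\mu)\,\Lambda'(dz)=0\Big\}.$$
This correspondence has convex values and a closed graph. To see that its values are nonempty, take $\theta\in\Theta(m_\Lambda)$. Lemma A.3, applied to the parameter space $\{\theta\}$, gives an element of $\mathcal L$ whose belief is always $\delta_\theta$. The Kakutani-Fan-Glicksberg theorem now gives a fixed point $\Lambda$. Lemma A.5, with $m=\lambda=m_\Lambda$, shows that $m_\Lambda$ is self-sustaining. ∎

### A.3 Proof of Theorem 2

#### A.3.1 Sufficiency

Assume (i). In any environment, let $m\in\mathcal M$ and $\theta_1,\theta_2\in\Theta(m)$, and take $\theta_3$ from Definition 4. The function
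$$\ln q_{\theta_3}-\tfrac12\ln q_{\theta_1}-\tfrac12\ln q_{\theta_2}$$
is continuous and nonnegative. Its integral under $m\otimes Q$ is at most zero. It therefore vanishes on the support of $m\otimes Q$, which is $\operatorname{supp}m\times S$.

For $(s,x)\in\operatorname{supp}m$, this gives $\int\sqrt{q_{\theta_1}q_{\theta_2}}\,dR(s,x)=1$. Hence $\int(\sqrt{q_{\theta_1}}-\sqrt{q_{\theta_2}})^2\,dR(s,x)=0$, which proves (ii). By Theorem 1, (ii) implies (iii), (iv) and (v).

It remains to show that (iii), (iv) and (v) all fail when (i) does.

#### A.3.2 An Environment in Which No Equilibrium Is Learned

Suppose that $\theta_1,\theta_2$ violate Definition 4, and put
$$\ell_\theta(c,y)=\ln f_\theta(y|c)-\tfrac12\ln f_{\theta_1}(y|c)-\tfrac12\ln f_{\theta_2}(y|c).$$
Each $\ell_\theta$ is negative somewhere. By compactness of $\Theta$, there are points $(c_i,y_i)$, $i=1,\dots,k$, and $\gamma>0$ such that $\min_i\ell_\theta(c_i,y_i)\le-9\gamma$ for all $\theta$.

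Choose continuous, compactly supported $\varphi_i:Y\to[0,1]$ with $\varphi_i(y_i)=1$. Take the supports small enough that
$$|\ln f_\theta(y|c_i)-\ln f_\theta(y_i|c_i)|\le\gamma\qquad\text{for all }\theta\text{ and all }y\in\operatorname{supp}\varphi_i.$$
Define
$$a_i(\theta)=\int\varphi_i(y)f_\theta(y|c_i)\,dy,\qquad e_i(a)=\ln a-\tfrac12\ln a_i(\theta_1)-\tfrac12\ln a_i(\theta_2).$$
Then $e_i(a_i(\theta))$ is within $2\gamma$ of $\ell_\theta(c_i,y_i)$.

Let $f_i^*=\sup_\theta f_\theta(\cdot|c_i)$, and let $n_i$ be the law with density
$$(1-\varepsilon)\frac{\varphi_i}{\int\varphi_i}+\varepsilon\frac{f_i^*}{\int f_i^*}.$$
By the tail condition, we can fix $\varepsilon>0$ so small that $d_i(\theta)=\int\ell_\theta(c_i,y)\,n_i(dy)$ is within $3\gamma$ of $\ell_\theta(c_i,y_i)$ for all $i$ and $\theta$. Therefore
$$\min_ie_i(a_i(\theta))\le-7\gamma,\qquad d_i(\theta)\le e_i(a_i(\theta))+5\gamma.\tag{9}$$

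*The environment.* The state is $(i,y)\in\{1,\dots,k\}\times Y$, and we call $i$ the regime. The action is a forecast $a\in X=[\min_{i,\theta}a_i(\theta),1]$. The payoff is $-(a-\varphi_i(y'))^2$, and $\delta=0$. The agent believes that $y'\sim f_\theta(\cdot|c_i)$, and that the next regime is uniform and independent of $y'$.

Choose $K>0$ with $(\ln k)/K\le\gamma$, and put
$$\zeta_i(a)=\exp\Big(K\big[e_i(a)-\max_{j,\,a'\in X}e_j(a')\big]\Big)\in(0,1].$$
In truth, $y'\sim n_i$. Independently, the regime is redrawn uniformly with probability $\zeta_i(a)$ and is otherwise unchanged.

The true kernel has full support. Assumptions 1 and 2 hold with $w(i,y)=v(y)$ and $p=2$. The unique optimal action under belief $\mu$ is $a_i(\mu)=\int a_i(\theta)\,\mu(d\theta)$.

Call $\lambda\in\mathcal M$ *flat* if there are constants $a_1,\dots,a_k$ such that, $\lambda$-almost surely, the action in regime $i$ is $a_i$. Every best response, and hence every equilibrium, is flat.

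**Claim A.6.** *If $\Lambda\in\mathcal L$ has a flat marginal $\lambda$, then for $\Lambda$-almost every $z$ and every $\theta\in\operatorname{supp}\mu$,*
$$L(\lambda,\theta)\le\tfrac12L(\lambda,\theta_1)+\tfrac12L(\lambda,\theta_2)-\gamma.$$

*Proof.* Almost every $z=(i,y,a,\mu)$ satisfies $a_i(\mu)=a_i$. The regime remains $i$ with positive probability, and $n_i$ has a positive density. By invariance, for almost every $z$ the posterior $\mu_{y'}$ after outcome $y'$ satisfies $a_i(\mu_{y'})=a_i$ for $dy$-almost every $y'$.

Multiply this identity by $\varphi_i(y')\int f_\theta(y'|c_i)\,\mu(d\theta)$ and integrate over $y'$. The result is
$$\int a_i(\theta)^2\,\mu(d\theta)=a_i\cdot a_i(\mu)=a_i(\mu)^2.$$
So $a_i(\theta)=a_i$ for all $\theta\in\operatorname{supp}\mu$.

Updating preserves $\operatorname{supp}\mu$, and every next regime has positive probability. A second use of invariance shows that, for almost every $z$, we have $a_j(\theta)=a_j$ for all $j$ and all $\theta\in\operatorname{supp}\mu$. Fix such a $\theta$.

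Let $\alpha$ be the law of the regime under $\lambda$. By stationarity, $\alpha_i\zeta_i(a_i)$ does not depend on $i$. So $\alpha_i=e^{-Ke_i(a_i)}/\sum_je^{-Ke_j(a_j)}$. Since the entropy of $\alpha$ is at most $\ln k$,
$$\sum_i\alpha_ie_i(a_i)=-\frac1K\ln\sum_je^{-Ke_j(a_j)}-\frac1K\sum_i\alpha_i\ln\alpha_i\le\min_ie_i(a_i)+\gamma.$$
By (9), $\sum_i\alpha_id_i(\theta)\le-7\gamma+\gamma+5\gamma=-\gamma$. This is the assertion. ∎

Fix any prior and a history on which Lemma A.3 holds. Suppose that, on some limit path, $\lambda_u$ is flat for almost every $u\in(0,1)$. Lemma A.3(c), Claim A.6 and Lemma A.4 give
$$F'(u)\le\tfrac12L(\lambda_u,\theta_1)+\tfrac12L(\lambda_u,\theta_2)-\gamma$$
for almost every such $u$. Integrating,
$$\max_\theta L(m(1),\theta)\le\tfrac12L(m(1),\theta_1)+\tfrac12L(m(1),\theta_2)-\gamma,$$
which is impossible. Thus no limit path satisfies (3), and (iii) fails.

If an accumulation point $m(1)=\int_0^1\lambda_u\,du$ were an equilibrium, it would be flat. So would almost every $\lambda_u$ with $u<1$, which we have just excluded. This proves the last statement of the theorem.

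Finally, suppose $m$ is self-sustaining with belief $\nu$. Then $m\otimes\delta_\nu\in\mathcal L$, and $m$ is flat. Claim A.6 contradicts $\operatorname{supp}\nu\subset\Theta(m)$. So (v) fails.

#### A.3.3 Convergence to a Non-equilibrium

By Theorem 1(c), weak identification fails at some stationary measure of the preceding environment. Its regime law $\alpha$ is strictly positive. The function
$$L_0(\theta)=\sum_i\alpha_i\int\ln f_\theta(y|c_i)\,n_i(dy)$$
therefore has maximizers $\theta_+$ and $\theta_-$ whose densities differ in some context $c_{i_0}$.

For $\sigma\in\{+,-\}$, let $P_i^\sigma$ have density $f_{\theta_\sigma}(\cdot|c_i)$. Choose a continuous $\varphi:Y\to[0,1]$ with $\int\varphi\,dP_{i_0}^+\ne\int\varphi\,dP_{i_0}^-$. The density of $n_i$ dominates a positive multiple of $f_i^*$. So there is an integer $N\ge2$ with $Nn_i\ge2P_i^\sigma$ for all $i$ and $\sigma$. Put
$$n_i^\sigma=\frac{Nn_i-P_i^\sigma}{N-1}.$$
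This is a probability measure lying between $n_i/2$ and $2n_i$.

*The environment.* Keep the state space, the agent's model and $\delta=0$. The regimes are now i.i.d. with law $\alpha$, starting at date zero. An action consists of a forecast $a\in[0,1]$ and a switch with five positions. The switch selects the true law of $y'$ from $n_i$, $P_i^\pm$ and $n_i^\pm$. The payoff is $-(a-\varphi(y'))^2$.

The agent regards the switch as irrelevant, so any deterministic schedule for it is optimal when combined with optimal forecasts. Take a prior with atoms at $\theta_+$ and $\theta_-$.

Under a deterministic schedule, the observations $(i_t,y_{t+1})$ can be read successively from five independent i.i.d. sequences, one for each position. Let $E_t$ be the largest absolute deviation of a partial sum of log-likelihoods from its mean. The maximum is over these five sequences, all lengths at most $t$, and all $\theta$.

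By the uniform strong law, $E_t/t\to0$ almost surely. Hence there is a deterministic sequence $r_t\downarrow0$, with $r_t\ge t^{-1/2}$, such that almost surely $E_t\le r_tt$ for all large $t$. To obtain it, choose dates after which $E_t/t\le1/j$ with probability at least $1-2^{-j}$, and apply the Borel-Cantelli lemma. This sequence does not depend on the schedule.

*The schedule.* Use $n_i$ at date zero, and then proceed in rounds. For a round starting at date $T$, put
$$J=\lceil r_T^{2/3}T\rceil,\qquad H=\lceil r_T^{1/3}T\rceil.$$
First for $\sigma=+$ and then for $\sigma=-$, do the following:

1. use $P_i^\sigma$ for $J$ periods;
2. use $n_i$ for $H$ periods, which we call a holding phase;
3. use $n_i^\sigma$ for $(N-1)J$ periods.

As $T\to\infty$, we have $J\to\infty$, $r_TT=o(J)$, $J=o(H)$ and $H=o(T)$. Thus the holding phases of each sign occupy a set of dates with density $1/2$.

Steps 1 and 3 together have the same expected log-likelihood as $NJ$ periods of $n_i$. At a date $t$ in a holding phase of sign $\sigma$, the expected cumulative log-likelihood is therefore
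$$(t-J)L_0(\theta)+J\sum_i\alpha_i\int\ln f_\theta(y|c_i)\,P_i^\sigma(dy).$$
Since $\theta_\sigma$ maximizes $L_0$, the realized log-likelihood ratio of $\theta$ to $\theta_\sigma$ is at most
$$-J\sum_i\alpha_i\,\mathrm{KL}\big(P_i^\sigma\,\|\,f_\theta(\cdot|c_i)\big)+10E_t.$$
Here $E_t=o(J)$ almost surely, and the prior has an atom at $\theta_\sigma$. So the posterior concentrates where the displayed divergence is arbitrarily small, uniformly over holding phases of sign $\sigma$. By Pinsker's inequality, the forecast in regime $i$ during these phases tends to $\int\varphi\,dP_i^\sigma$.

Apart from the first date of each holding phase, the states in these phases are identically distributed and one-dependent. By the strong law, $m_t$ converges almost surely. Its limit gives positive probability to two different forecasts in regime $i_0$. Any single belief makes only one forecast optimal there, so the limit is not an equilibrium. Thus (iv) fails. ∎

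### A.4 Proof of Theorem 3

The map $\theta(\cdot)$ is continuous on $\mathcal M$, and $\mathcal B(m)=M(\theta(m))$. Each $M(\theta)$ is convex and compact, and it is nonempty by the proof of Theorem 1(c). The graph of $M$ is closed because $D$ is continuous. Hence $E$ is closed.

Fix a history on which Lemma A.3 holds. On every limit path,
$$\lambda_u\in M(\theta(m(u)))\ \text{ for almost every }u,\qquad\mu_{j_n}\to\delta_{\theta(m(u))}\ \text{ whenever }j_n/t_n\to u>0.\tag{10}$$
In particular, every accumulation point of $(\mu_t)$ is a point mass.

*The last statement.* Suppose $\mu_t\to\delta_{\theta_\infty}$. Then $\theta(m(u))=\theta_\infty$ for all $u$, on every limit path. By (10) and convexity, $m(1)\in M(\theta_\infty)$. So $m(1)$ is an equilibrium and $\theta_\infty\in E$. Every subsequence of $(m_t)$ has a further subsequence converging to such a point, which proves the statement.

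*Part (b).* The function $F(u)-\int_0^uL(\lambda_v,\theta^*)\,dv$ is Lipschitz, nonnegative and zero at $u=0$. By Lemma A.4 and (10), its derivative is
$$L(\lambda_u,\theta(m(u)))-L(\lambda_u,\theta^*)\le0$$
almost everywhere. It is therefore identically zero. Hence $\theta(m(u))=\theta^*$ on every limit path, and (10) gives $\mu_t\to\delta_{\theta^*}$.

*Part (a).* We first show that the closed sets $\{m:\theta(m)\ge c\}$ and $\{m:\theta(m)\le c\}$ are convex. The level sets of $\theta(\cdot)$ are convex, because $L$ is affine in $m$. Suppose that $\theta(\cdot)\ge c$ at both ends of a segment but $\theta(\cdot)<c$ at an interior point. By continuity, $\theta(\cdot)=c$ somewhere on each side of that point, which contradicts convexity of the level set. The other case is symmetric.

Let $\bar\theta_t$ be the posterior mean. Taking $j_n=t_n$ and $j_n=t_n+1$ in (10) shows that $\bar\theta_{t+1}-\bar\theta_t\to0$. The accumulation points of $(\bar\theta_t)$ thus form an interval $I\subset\Theta$. If $I$ is a point, beliefs converge and we are done. Otherwise, it suffices to show that the interior of $I$ lies in $E$.

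Suppose that $\theta_0$ is an interior point of $I$ outside $E$. The set $\theta(M(\theta_0))$ is a compact interval that does not contain $\theta_0$. By symmetry, assume that it lies above $\theta_0$. Since $M$ has a closed graph and $\mathcal M$ is compact, there is $\varepsilon>0$ such that $\theta_0\pm\varepsilon$ are interior to $I$ and
$$|\theta-\theta_0|\le\varepsilon,\ \ \lambda\in M(\theta)\quad\Longrightarrow\quad\theta(\lambda)\ge\theta_0+\varepsilon.\tag{11}$$

The posterior mean crosses this neighborhood downward infinitely often. That is, there are dates $t_n'<t_n$, both tending to infinity, with $\bar\theta_{t_n'}\ge\theta_0+\varepsilon$, $\bar\theta_{t_n}\le\theta_0-\varepsilon$, and $|\bar\theta_t-\theta_0|<\varepsilon$ between them. Pass to a subsequence that generates a limit path and has $t_n'/t_n\to u_0\in[0,1]$.

By (10) and (11), $\theta(\lambda_u)\ge\theta_0+\varepsilon$ for almost every $u\in(u_0,1)$. If $u_0>0$, then also $\theta(m(u_0))\ge\theta_0+\varepsilon$. Now
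$$m(1)=u_0\,m(u_0)+\int_{u_0}^1\lambda_u\,du,$$
where the first term is absent if $u_0=0$. This is an average of points of the closed convex set $\{m:\theta(m)\ge\theta_0+\varepsilon\}$, so it belongs to that set. But (10) gives $\theta(m(1))\le\theta_0-\varepsilon$, a contradiction.

Hence $I\subset E$. If $E$ contains no nondegenerate interval, then $I$ is a point and $\mu_t$ converges. ∎
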